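\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\begin{document}

\title[Small logarithmic means: a short proof]
{Small values of logarithmic means of multiplicative functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klurman, Munsch and Sun proved that some completely multiplicative function
$f:\N\to\{-1,1\}$ satisfies
\[
\Big|\sum_{n\le N}\frac{f(n)}{n}\Big|\ll
\exp\left(-c_0\frac{N^{1/3}}{(\log N)^{1/3}}\right)
\]
for infinitely many $N$. We give a short proof of their theorem. At each scale
we alter the Liouville function on a single block of primes. We take $N$ to be a
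point where the sum of the unaffected terms changes sign, and we find the signs
on the block by averaging the Fej\'er kernel.
\end{abstract}

\maketitle

\section{Introduction}

For a completely multiplicative function $f$, write
\[
L(f,x):=\sum_{n\le x}\frac{f(n)}{n}.
\]
The classical example is the Liouville function $\lambda$, which equals $-1$ at
every prime. The prime number theorem with its usual error term gives
\begin{equation}\label{e:pnt}
L(\lambda,x)\ll\frac{1}{(\log 2x)^{2}}\qquad(x\ge1);
\end{equation}
see for instance \cite[Section 2]{GS07}. Haselgrove \cite{Ha58} showed that there
is an integer $C\ge2$ with
\begin{equation}\label{e:has}
L(\lambda,C)<0,
\end{equation}
and the least such integer was computed in \cite{BFM08}. Granville and
Soundararajan \cite{GS07} deduced from \eqref{e:has} that for every large $x$
some $f$ with values $\pm1$ has $L(f,x)\le -c/\log x$, where $c>0$ is a constant.
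For recent work on small and negative values of $L(f,x)$, see \cite{KM}.

This note concerns how close to zero $L(f,N)$ can come. We give a short proof of
the main theorem of Klurman, Munsch and Sun \cite[Theorem 1]{KMS}.

\begin{theorem}[Klurman, Munsch and Sun]\label{t:main}
For some constant $c_0\in(0,1)$, there are a completely multiplicative
$f:\N\to\{-1,1\}$ and integers $2\le N_0<N_1<\cdots$ with
\[
|L(f,N_i)|\le\exp\left(-c_0\frac{N_i^{1/3}}{(\log N_i)^{1/3}}\right)
\qquad(i\ge0).
\]
\end{theorem}

A subsequence is needed here because $|L(f,N)-L(f,N-1)|=1/N$. Also, exact
cancellation is impossible: if $f$ takes the values $\pm1$, then
\begin{equation}\label{e:nonzero}
L(f,N)\neq0\qquad(N\ge1).
\end{equation}
This is K\"ursch\'ak's parity argument. After multiplication by
$\operatorname{lcm}(1,\dots,N)$ all the terms are integers, and the only odd one
comes from the largest power of $2$ up to $N$.

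\subsection{Signed harmonic sums and the method of proof}

Bettin, Molteni and Sanna \cite{BMS18} found small values of
$\sum_{n\le N}\pm1/n$ by choosing the signs at random and bounding the resulting
product of cosines through a count of divisors. Gambini, Tonon and Zaccagnini
\cite{GTZ20} showed that this count is much more efficient for prime
denominators. The exponent $1/3-\epsilon$ appears in their paper and in its
addendum by Benatar and Nishry.

The proof in \cite{KMS}, which is the only earlier proof of Theorem \ref{t:main}
known to us, combines this method with the construction of \cite{GS07}. It fixes
$N$ and alters $\lambda$ on two blocks of primes. Greedy signs on the first block
bring the sum down to $O(1/N)$. Random signs on the second are then studied
through a smoothed Fourier integral, split into four ranges. Finally, Perron's
formula and the Vinogradov--Korobov zero-free region are used to pass from one
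scale to the next.

We keep the use of \eqref{e:has} from \cite{GS07} and the divisor count from
\cite{BMS18,GTZ20}. From \cite{KMS} we keep the induction on scales and the
observation that low frequencies contribute positively once the target is
$O(1/N)$. The simplification comes from three changes.
\begin{enumerate}
\item We choose the primes first and $N$ afterwards. If the multiples of a short
block of primes near $y$ are deleted, then what remains of the sum is positive at
$2y$ and negative at $(C+1)y$. At a sign change $N$ it is automatically at most
$1/N$ in size. This removes the greedy stage and its block of primes.
\item We work modulo $1$ and average the Fej\'er kernel. This gives a finite sum
whose constant term is already a sufficient main term. No smooth cutoff, Gaussian
approximation or tail estimate is needed.
\item A convolution identity shows that \eqref{e:pnt} survives changes at
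finitely many primes. This replaces the contour integration in the inductive step.
\end{enumerate}
The only arithmetic results we quote are \eqref{e:pnt}, \eqref{e:has} and
$\pi(x)\sim x/\log x$, all three of which are also used in \cite{KMS}. The
results of \cite{KMS} on sets of positive density play no part in
Theorem \ref{t:main}, and we do not treat them.

Section \ref{S:random} contains the averaging argument. In Section \ref{S:proof}
we locate the sign change and prove Theorem \ref{t:main}. Throughout, $p$ denotes
a prime and $\|x\|$ is the distance from $x$ to the nearest integer.

\section{Small values of random harmonic sums}\label{S:random}

The following lemma turns an error of size $O(1/y)$ into one of the size required
by Theorem \ref{t:main}.

\begin{lemma}\label{l:signs}
Let $D\in\N$ and let $y$ be sufficiently large in terms of $D$. Let $\cP$ be a
set of at least $y/(D\log y)$ primes in $(y,2y]$, let $b_p$ $(p\in\cP)$ be
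integers with $1\le|b_p|\le D$, and let $x_0$ be a real number with
$|x_0|\le D/y$. Then there are signs $a_p\in\{-1,1\}$ such that
\[
\Big|x_0+\sum_{p\in\cP}\frac{a_pb_p}{p}\Big|
\le\exp\left(-\frac{1}{16D^2}\Big(\frac{y}{\log y}\Big)^{1/3}\right).
\]
\end{lemma}

\begin{proof}
Choose the signs independently and uniformly at random, and put
\[
X:=x_0+\sum_{p\in\cP}\frac{a_pb_p}{p},\qquad
T:=\left\lfloor\exp\left(\frac{1}{8D^2}\Big(\frac{y}{\log y}\Big)^{1/3}\right)
\right\rfloor .
\]
For integers $t$, independence gives
\[
\rho(t):=\E\cos(2\pi tX)
=\cos(2\pi tx_0)\prod_{p\in\cP}\cos\Big(\frac{2\pi tb_p}{p}\Big).
\]
We claim that
\begin{equation}\label{e:rho}
\rho(t)\ge -T^{-2}\qquad(1\le t<T).
\end{equation}
If $t\le y/(4D)$, then every angle above lies in $[-\pi/2,\pi/2]$, so
$\rho(t)\ge0$. If $y/(4D)<t<T$, put $\delta:=1/(20D^2\log T)$ and consider the
integer
\[
Q:=\prod_{1\le b\le D}\ \prod_{|r|\le2\delta y}(2tb+r).
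\]
For large $y$ we have $2\le 2\delta y<t$ and $T\ge 3D$. So there are at most
$5D\delta y$ factors, each lying in $[1,T^2]$, and $1\le Q\le e^{y/(2D)}$. Hence
at most $y/(2D\log y)$ primes of $\cP$ divide $Q$, and at least $y/(2D\log y)$
do not. If $p\in\cP$ does not divide $Q$, then no multiple of $p$ lies within
$2\delta y$ of $2t|b_p|$, and so $\|2tb_p/p\|\ge\delta$. Since
$|\cos\pi\theta|\le e^{-4\|\theta\|^2}$ and $y/\log y\ge512D^6(\log T)^3$, we get
\[
|\rho(t)|\le\exp\left(-\frac{2\delta^2y}{D\log y}\right)
=\exp\left(-\frac{y/\log y}{200D^5(\log T)^2}\right)\le T^{-2}.
\]
This proves \eqref{e:rho}.

Now consider the Fej\'er kernel
\[
K(x):=1+2\sum_{1\le t<T}\Big(1-\frac tT\Big)\cos(2\pi tx)
=\frac1T\Big(\frac{\sin\pi Tx}{\sin\pi x}\Big)^2,
\]
which satisfies $4T\|x\|^2K(x)\le1$ because $|\sin\pi x|\ge2\|x\|$. By
\eqref{e:rho}, we have $\E K(X)\ge1-2/T\ge1/2$. Some choice of signs therefore
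has $K(X)\ge1/2$, and for this choice
\[
\|X\|\le(2T)^{-1/2}
\le\exp\left(-\frac{1}{16D^2}\Big(\frac{y}{\log y}\Big)^{1/3}\right).
\]
Finally, $|X|\le D(1+\pi(2y))/y<1/2$ for large $y$, so $|X|=\|X\|$.
\end{proof}

\section{Application to the Liouville function and proof of
Theorem \ref{t:main}}\label{S:proof}

Fix $C$ as in \eqref{e:has}, and set
\[
D:=(C+1)!,\qquad c_0:=\frac{1}{16D^3}.
\]
Call a completely multiplicative function $g:\N\to\{-1,1\}$ \emph{admissible} if
it differs from $\lambda$ at only finitely many primes, all larger than $C$. We
first check that these functions inherit \eqref{e:pnt}.

\begin{lemma}\label{l:stable}
If $g$ is admissible, then $L(g,x)\ll_g(\log x)^{-2}$ for $x\ge2$.
\end{lemma}

\begin{proof}
Let $h\ge0$ be the multiplicative function with $h(p^j)=1+g(p)$ for all $j\ge1$.
Its Euler factor at $p$ is $(1+p^{-s})/(1-g(p)p^{-s})$, so $g=h*\lambda$ and
\begin{equation}\label{e:conv}
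L(g,x)=\sum_{d\le x}\frac{h(d)}{d}\,L\Big(\lambda,\frac xd\Big).
\end{equation}
Only finitely many of these Euler factors differ from $1$, so
$\sum_d h(d)/\sqrt d<\infty$. By \eqref{e:pnt}, the terms with $d\le\sqrt x$
contribute $O_g((\log x)^{-2})$, and the others contribute $O_g(x^{-1/4})$.
\end{proof}

\begin{Rem}
The identity \eqref{e:conv} is standard (compare \cite{AX}) and holds for every
completely multiplicative $g:\N\to\{-1,1\}$. It explains the role of
Haselgrove's theorem. If $L(\lambda,x)$ were never negative, then we would always
have $L(g,x)\ge L(\lambda,x)\ge0$, and no change to $\lambda$ could bring the sum
closer to zero.
\end{Rem}

The next lemma carries out the construction at one scale.

\begin{lemma}\label{l:step}
Let $g$ be admissible, and let the integer $y$ be sufficiently large in terms of
$g$. Then there are an admissible $f$ that agrees with $g$ on $[1,y]$ and an
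integer $N\in(2y,(C+1)y]$ such that
\begin{equation}\label{e:goal}
|L(f,N)|\le\exp\left(-c_0\frac{N^{1/3}}{(\log N)^{1/3}}\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cP$ be the set of primes in $(y,y+y/C]$, so that $|\cP|\sim y/(C\log y)$.
Since $y$ is large, we have $y>C$, $|\cP|\ge y/(D\log y)$, and $g(p)=-1$ for all
$p\in\cP$. Define
\[
R(N):=\sum_{\substack{n\le N\\ p\nmid n\text{ for all }p\in\cP}}\frac{g(n)}{n}.
\]
If $n\le(C+1)y$ is divisible by some $p\in\cP$, then $n=pm$ with $m\le C$. In
particular, $p$ is unique and $g(m)=\lambda(m)$. Hence every completely
multiplicative $f$ that agrees with $g$ at the primes outside $\cP$ satisfies
\begin{equation}\label{e:split}
L(f,N)=R(N)+\sum_{p\in\cP}\frac{f(p)}{p}\,L\Big(\lambda,\frac Np\Big)
\qquad(N\le(C+1)y).
\end{equation}

We first choose $N$. Every $p\in\cP$ has $\lfloor 2y/p\rfloor=1$ and
$\lfloor(C+1)y/p\rfloor=C$. Taking $f=g$ in \eqref{e:split} and using
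Lemma \ref{l:stable}, we obtain
\[
R\big((m+1)y\big)=L(\lambda,m)\sum_{p\in\cP}\frac1p
+O_g\Big(\frac{1}{(\log y)^2}\Big)\qquad\text{for } m\in\{1,C\}.
\]
Since $\sum_{p\in\cP}1/p\ge1/(2D\log y)$ and $L(\lambda,1)>0>L(\lambda,C)$, it
follows that
\[
R(2y)>0>R\big((C+1)y\big).
\]
So some integer $N\in(2y,(C+1)y]$ has $R(N-1)>0\ge R(N)$. These two values differ
by at most $1/N$, and therefore $|R(N)|\le1/N$.

We now choose $f$. Put
\[
x_0:=C!\,R(N),\qquad b_p:=C!\,L(\lambda,N/p)\quad(p\in\cP).
\]
Then $|x_0|\le D/y$. Since $1\le\lfloor N/p\rfloor\le C$, each $b_p$ is an
integer with $|b_p|\le D$, and $b_p\ne0$ by \eqref{e:nonzero}. Let $a_p$ be the
signs given by Lemma \ref{l:signs}, and define a completely multiplicative $f$ by
$f(p)=a_p$ on $\cP$ and $f(p)=g(p)$ at all other primes. This function is
admissible and agrees with $g$ on $[1,y]$. By \eqref{e:split},
\[
|L(f,N)|=\frac{1}{C!}\Big|x_0+\sum_{p\in\cP}\frac{a_pb_p}{p}\Big|
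\le\exp\left(-\frac{1}{16D^2}\Big(\frac{y}{\log y}\Big)^{1/3}\right),
\]
which implies \eqref{e:goal} because $y/\log y\ge N/(D\log N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Lemma \ref{l:step} with $g=\lambda$ gives a pair $(f_0,N_0)$ satisfying
\eqref{e:goal}. Given $(f_i,N_i)$, apply the lemma with $g=f_i$ and a
sufficiently large $y\ge N_i$ to obtain $(f_{i+1},N_{i+1})$. Then $N_{i+1}>N_i$,
and $f_{i+1}$ agrees with $f_i$ on $[1,N_i]$. The pointwise limit
$f:=\lim_i f_i$ therefore exists and is completely multiplicative with values in
$\{-1,1\}$. For every $i$ we have $L(f,N_i)=L(f_i,N_i)$, so \eqref{e:goal} gives
the theorem.
\end{proof}

\end{document}
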